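\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\rH}{\mathrm H}
\newcommand{\BK}{\mathrm{BK}}
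\newcommand{\dR}{\mathrm{dR}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\wsq}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Quadratic Chabauty for affine curves with many cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the depth~2 refined Chabauty--Kim locus of an affine hyperbolic curve stays finite when the number of inverted primes is quadratic in the number of cusps, provided that the curve has many units or the cusps have moderate discriminant. The criteria of Leonhardt--L\"udtke--M\"uller allow linearly many primes. In genus zero we prove a converse: for a line with $n$ rational punctures, the exact threshold is $\binom n2$. We also bound the size of the locus explicitly under the sole assumption that it is finite.
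\end{abstract}

\maketitle

\section{Introduction}

Let $X/\bQ$ be a smooth projective geometrically connected curve, and let $D\neq\varnothing$ be a reduced divisor of \emph{cusps} such that $Y=X\setminus D$ is hyperbolic. Given a finite set of primes $S$, take a regular model $\mathcal X/\bZ_S$ of $X$ and remove the closure $\mathcal D$ of $D$ to obtain a model $\cY$ of $Y$. We fix a point $y_0\in\cY(\bZ_S)$ and a prime $p\notin S$ which is \emph{good}, meaning that $\mathcal X$ is smooth and $\mathcal D$ is \'etale at $p$. Kim's method \cite{Kim05,Kim09}, in the refined form of Betts--Dogra \cite{BeD}, attaches to the depth~2 quotient of the unipotent fundamental group a set $\cY(\bZ_p)_{S,2}$ with
\[
\cY(\bZ_S)\subseteq\cY(\bZ_p)_{S,2}\subseteq\cY(\bZ_p).
\]
We ask for which $S$ this locus is finite, and how large it can then be.

Leonhardt, L\"udtke and M\"uller \cite{LLM}, extending work of Balakrishnan--Dogra \cite{BD18,BD19,BD21}, gave criteria for finiteness and, under further inequalities, a bound. For fixed $X$ and $n$ geometric cusps, their criteria require $\#S<n+O(1)$. They use only the part of the fundamental group of weight $\geq-2$. As they observe, this misses the case $\#S=2$ for the thrice-punctured line, which was settled in \cite{BBK}. Here we use the whole depth~2 quotient. This extends the range of $\#S$ from linear to quadratic in $n$ (Theorem~\ref{A}), and the new range is optimal in genus zero (Theorem~\ref{B}). We also remove the extra inequalities needed for a bound (Theorem~\ref{C}), and we lower the bound when they do hold (Theorem~\ref{D}).

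Related work concerns other depths. In depth~1, Leonhardt--L\"udtke \cite{LL} obtained a bound of Coleman's type on $\#\cY(\bZ_S)$ throughout the depth~1 range of \cite{LLM}. In large depth, Betts--Corwin--Leonhardt \cite{BCL} gave bounds assuming the Bloch--Kato conjecture. Zehavi \cite{Zeh} recently proved finiteness in sufficiently large depth for projective curves and odd $p$, unconditionally.

We use the following notation, the first three items being that of \cite{LLM}. Superscripts $\pm$ denote eigenspaces of complex conjugation, and $G_v=G_{\bQ_v}$.
\begin{itemize}
\item $g$ is the genus of $X$, $J$ its Jacobian and $V=V_pJ$. The Mordell--Weil rank and the $p^\infty$-Selmer rank of $J$ are $r$ and $r_p$.
\item $\rho=\rk\NS(J)$, $\rho_f=\rho+\rk\NS(J_{\Qbar})^-$ and $h_\BK=\dim\rH^1_f(G_\bQ,(\wsq V)^\vee(1))$.
\item $n=n_1+2n_2$ with $n_1=\#D(\mathbb R)$, $|D|$ is the set of closed cusps, $b=\#|D|+n_2-1$, and $s=\#S$.
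\item $K_Q$ is the residue field of $Q\in|D|$, and $\Delta_D=\prod_Q|\operatorname{disc}K_Q|$.
\item $u_\pm=\rk\bigl(\cO(Y_{\Qbar})^\times/\Qbar^\times\bigr)^\pm$.
\item $I=\bQ_p(1)^{D(\Qbar)}/\bQ_p(1)$ and $h'_\BK=\dim\rH^1_f(G_\bQ,(V\otimes I)^\vee(1))$.
\item $H=\rH_1(Y_{\Qbar},\bQ_p)$, which is an extension of $V$ by $I$, and $Z=\wsq H$.
\item $k=\dim\coker\bigl(\loc_p\colon\rH^1_f(G_\bQ,Z)\to\rH^1_f(G_p,Z)\bigr)$.
\end{itemize}
We also put
\begin{gather*}
\alpha_1=g-r_p+b-s,\qquad \alpha_2=\alpha_1+\rho_f,\qquad \gamma=\alpha_1+g(g-1)+\rho-h_\BK,\\
\tau=\binom{n_1+n_2-1}2+\binom{n_2}2=\frac{n^2+n_1^2}4-n-\frac{n_1}2+1.
\end{gather*}
Theorems A(2) and C of \cite{LLM} say that $\cY(\bZ_p)_{S,2}$ is finite if $\max(\alpha_2,\gamma)>0$.

\begin{thmABC}\label{A}
If $\alpha_1+k>0$, then $\cY(\bZ_p)_{S,2}$ is finite. This inequality holds in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
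\item $\max(\alpha_2,\gamma)+\binom{u_+}2+\binom{u_-}2>0$;
\item $\gamma+g(n-1)+\tau-h'_\BK>0$;
\item $s<\frac14(n^2+n_1^2)-C\,(n+\log\Delta_D)$, where $C$ depends only on $X$ and $p$.
\end{enumerate}
\end{thmABC}

If all differences of cusps are torsion in $J$, as for modular curves, the gain in (1) equals $\tau$. Part (3) involves no hypothesis on ranks, units or Selmer groups.

In genus zero, the criterion reads $s<b+k$, and (1) is the usual dimension count for Artin--Tate coefficients. What is new in that case is the converse. Let $\delta_{\mathrm L}$ be the sum of the Leopoldt defects at $p$ of the fields $K_Q$. It is at most $n-1$, and it vanishes if these fields are abelian \cite{Bru}.

\begin{thmABC}\label{B}
Suppose that $g=0$, that the model $\cY$ is defined over $\bZ$, and that $y_0\in\cY(\bZ)$. Let $s_0$ be the least size of a set $S\not\ni p$ for which $\cY(\bZ_p)_{S,2}$ is infinite. Then
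\[
b+k\leq s_0\leq b+k+\delta_{\mathrm L}.
\]
If all cusps are real, then $k=\binom{n-1}2$. If all cusps are rational, then $s_0=\binom n2$.
\end{thmABC}

We turn to the size of the locus. It is a union of sets $\cY(\bZ_p)_{S,2,\Sigma}$ indexed by reduction types $\Sigma$ \cite[\S6.2]{Bet}, of which there are at most
\[
\nu=\prod_{\ell\in S}(n_\ell+n)\prod_{\ell\notin S}n_\ell.
\]
In this formula $n_\ell$ counts the components of the fibre at $\ell$: that of $\mathcal X$ if $\ell\notin S$, and that of the minimal regular normal crossings model of $(X,D)$ if $\ell\in S$. Theorems B and D of \cite{LLM} assume that
\begin{equation}\label{eq:old}
\max(\alpha_2,\gamma)>\binom{r_p+1}2-\binom{g+1}2.
\end{equation}
They give the bound $\kappa_p\,\nu\,(g+1)(4g+2n-2)^2\,\#\cY(\bF_p)$, for an explicit $\kappa_p>1$. Put
\[
e=\max(0,-\alpha_1),\qquad \mu_2=4,\qquad \mu_p=\frac{p-1}{p-2}\quad(p>2).
\]

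\begin{thmABC}\label{C}
Let $N=\binom{2^{e+1}+g+n+e}{g+n+e}$. Whenever $\cY(\bZ_p)_{S,2}$ is finite, we have
\[
\#\cY(\bZ_p)_{S,2}\leq\mu_p\,\nu\,(N-1)\Bigl(\#\cY(\bF_p)+\tfrac12N(2g-2+n)\Bigr).
\]
\end{thmABC}

For fixed $e$, the number $N$ is polynomial in $g+n$, and in general $N\leq2^{(e+2)(g+n+e)}$. By comparison, the depth~2 bound for projective curves that Betts deduces from the dimension inequality is doubly exponential in $g^2$ \cite[Corollary to Theorem~B]{Bet}. In two ranges we can do much better than Theorem~\ref{C}.

\begin{thmABC}\label{D}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If \eqref{eq:old} holds, then
\[
\#\cY(\bZ_p)_{S,2}\leq\mu_p\,\nu\,(g+1)\bigl(\#\cY(\bF_p)+g^2+g+n-2\bigr).
\]
\item If $k>e(g+n)+\binom{e+1}2$, then
\[
\#\cY(\bZ_p)_{S,2}\leq\mu_p\,\nu\,(g+n)\bigl(\#\cY(\bF_p)+(g+1)(g+n-1)\bigr).
\]
\end{enumerate}
\end{thmABC}

Part (1) removes the factor $(4g+2n-2)^2$ from the coefficient of $\#\cY(\bF_p)$, and it is smaller than the bound of \cite{LLM} in every case.

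All four theorems rest on a description of the image of the Selmer scheme by quadratic equations (Section~\ref{sec:strategy}). Its precedents are the generalised heights of \cite{BD21} and the computation of Dan-Cohen--Wewers \cite{DW} for the thrice-punctured line. The estimates for $k$ in Section~\ref{sec:weights} use the same duality formula as \cite{BCL,LLM}. For Theorem~\ref{B} we choose auxiliary primes by Chebotarev's theorem, an idea borrowed from the deformation theory of Galois representations \cite{Ram}. As in \cite{BD19,Bet}, we count zeros by means of a differential equation. We use the Wronskian equation, and control it by an estimate that goes back to Dwork--Robba \cite{DR}.

\begin{rem}[What is not proved]
The Bloch--Kato conjectures predict $h_\BK=h'_\BK=0$. We do not assume or prove this. By Theorem~\ref{A}(2), the vanishing of $h'_\BK$ would remove $\log\Delta_D$ from (3). We prove a converse only in genus zero, and we do not claim that the dependence on $e$ in Theorem~\ref{C} is optimal.
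\end{rem}

\section{Examples}

\begin{example}[Punctured lines]
Let $\cY=\mathbb P^1_\bZ\setminus\{1,\dots,n\}$ with $y_0=\infty$ and $p\geq n\geq3$. The locus $\cY(\bZ_p)_{S,2}$ is finite for all $S$ with $s<\binom n2$, and infinite for some $S$ with $s=\binom n2$. The criteria of \cite{LLM} cover $s<n-1$. Theorem~\ref{D}(2) gives at most $\mu_p\,np$ points per reduction type for $s$ up to about $\sqrt2\,n$.
\end{example}

\begin{example}[A non-split Cartan curve]
The curve $X_{\mathrm{ns}}^+(11)$ is an elliptic curve of rank one, with five conjugate cusps defined over $\bQ(\zeta_{11})^+$ \cite{Lig}. Its analytic rank is one, so $r_p=1$ by Gross--Zagier and Kolyvagin. Thus $\alpha_2=\gamma=1-s$, and \cite{LLM} applies only to $S=\varnothing$. The Manin--Drinfeld theorem gives $u_+=4$, so Theorem~\ref{A}(1) proves finiteness whenever $s\leq6$.
\end{example}

\begin{example}[Many closed cusps]
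The rational divisors of degree zero supported on $D$ form a group of rank $\#|D|-1$ which maps to $J(\bQ)$. Hence $u_+\geq\#|D|-1-r$. If $\#|D|>r$, the locus is therefore finite as soon as
\[
s<g-r_p+b+\rho_f+\binom{\#|D|-1-r}2.
\]
For an elliptic curve with $r=r_p=1$ and $n\geq2$ rational punctures, this replaces $s<n$ by $s<n+\binom{n-2}2$.
\end{example}

\section{General strategy}\label{sec:strategy}

Let $U$ be the depth~2 quotient of the $\bQ_p$-pro-unipotent fundamental group of $Y_{\Qbar}$ at $y_0$. We identify it with its Lie algebra $\fu$, with product $x*y=x+y+\frac12[x,y]$. Since $Y$ is affine, its unipotent fundamental group is free. So there is a central extension
\[
0\to Z\to\fu\to H\to0,
\]
and we denote images in $H$ by a bar. The weight-graded pieces of $Z$ are $\wsq V$, $V\otimes I$ and $\wsq I$. None of these, nor $V$ or $I$, has nonzero $G_v$-invariants at a finite place $v$, by the weight--monodromy theorem for abelian varieties. If $M$ is one of these five representations, or $H$ or $Z$, it follows that $\rH^1_f(G_\ell,M)=0$ for $\ell\neq p$. Moreover, the exponential map of \cite{BK} identifies $\rH^1_f(G_p,M)$ with $M^\dR/F^0$. Consequently, along the weight filtrations of $H$ and $Z$,
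\begin{equation}\label{eq:additive}
\dim\rH^1_f(G_p,-)\text{ is additive and }\dim\rH^1_f(G_\bQ,-)\text{ is subadditive.}
\end{equation}
The dimensions for $V$ and $I$ are computed in \cite[\S4]{LLM}. They give
\begin{equation}\label{eq:depth1}
d\coloneqq\dim\rH^1_f(G_p,H)=g+n-1,\qquad s+\dim\rH^1_f(G_\bQ,H)\leq d-\alpha_1,
\end{equation}
with equality if $g=0$.

Let $T$ be a finite set of primes containing $S$, $p$ and all primes that are not good. Write $G_T$ for the Galois group of the maximal extension of $\bQ$ unramified outside $T\cup\{\infty\}$, and $G_{K,T}$ for its analogue over a number field $K$. Fix a reduction type $\Sigma$. For $\ell\neq p$, let $\fS_\ell\subseteq\rH^1(G_\ell,U)$ be the Zariski closure of the Kummer classes of the local points of type $\Sigma_\ell$. The refined Selmer scheme $\Sel_\Sigma\subseteq\rH^1(G_T,U)$ is defined by the conditions $\fS_\ell$ at $\ell\neq p$ and $\rH^1_f(G_p,U)$ at $p$. Then $\cY(\bZ_p)_{S,2,\Sigma}$ is the preimage of the closure of $\loc_p(\Sel_\Sigma)$ under the Kummer map $j_p\colon\cY(\bZ_p)\to\rH^1_f(G_p,U)$. We discard the types for which some $\fS_\ell$ is empty.

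We use the following description of $j_p$; see \cite[\S\S1--2]{Kim09}, \cite{Had} and \cite[\S\S3--4]{Bet}.
\begin{enumerate}[label=(\roman*)]
\item The de Rham realisation of a crystalline $U$-torsor has a unique Frobenius-invariant point $\gamma_\varphi$, and a point $\gamma_F$ in its $F^0$. The class of $\gamma_\varphi^{-1}\gamma_F$ gives an isomorphism $\rH^1_f(G_p,U)\cong U^\dR/F^0$, compatible with weight filtrations.
\item The realisations of the path torsors are the fibres of a $U^\dR$-torsor $\cP$ on $X_{\bQ_p}$. It has an algebraic reduction $F^0\cP$ to $F^0U^\dR$, and a connection with logarithmic poles along $D$ whose residues lie in $W_{-2}\fu^\dR$. On each residue disc of $\cY(\bZ_p)$, the section $\gamma_\varphi$ is analytic and horizontal.
\item The image of each residue disc under $j_p$ is Zariski dense.
\end{enumerate}
Thus $\cY(\bZ_p)_{S,2,\Sigma}$ is finite if $\loc_p$ is not dominant, and equals $\cY(\bZ_p)$ otherwise.

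\begin{lemma}[Local cocycles]\label{lem:local}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $\ell\neq p$, the set $\fS_\ell$ consists of the classes of a family of cocycles $c_\ell(y)$, affine-linear in $y\in P_\ell$. Here $P_\ell$ is a point or $\bA^1$, and it is a point if $\ell\notin S$.
\item There are coordinates $(x,w)\in\rH^1_f(G_p,H)\times\rH^1_f(G_p,Z)$ on $\rH^1_f(G_p,U)$ in which $(x,w)$ is represented by a cocycle $c_p(x)+\widetilde w$. Here $c_p$ has degree at most $2$ in $x$, while $\bar c_p(x)$ and $\widetilde w$ are cocycles that represent $x$ and $w$ and depend linearly on them.
\item Left translation by an element of $U^\dR$ has the form
\[
(x,w)\mapsto(x+x_0,\ w+Bx+w_0),\qquad B\text{ linear}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is essentially contained in \cite[\S6.1]{Bet}, which shows that $\fS_\ell$ is a point unless $\ell\in S$ and $\Sigma_\ell$ is a cusp. In the latter case, the points of type $\Sigma_\ell$ are the $\bQ_\ell$-points of a punctured disc $0<|q|<1$, whose geometric pro-$p$ fundamental group is $\bZ_p(1)$. A path from $y_0$ to one such point $z_0$ gives a cocycle $c_0$ and a homomorphism $i\colon\bQ_p(1)\to U$. Let $\kappa$ be a Kummer cocycle of $\ell$. By composition of paths, the class of $z$ is represented by
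\[
c_\ell(y)=i(y\kappa)*c_0,\qquad y=v_\ell\bigl(q(z)/q(z_0)\bigr).
\]
The resulting morphism from $\bA^1$ to the affine scheme $\rH^1(G_\ell,U)$ is constant or finite, so its image is closed. Since infinitely many $y$ occur, this image is $\fS_\ell$.

Choose linear sections $H^\dR/F^0\to\fu^\dR$ and $Z^\dR/F^0\to Z^\dR$, and regard them as inclusions. Every coset in $U^\dR/F^0$ then has a unique representative $x+w$. Given $u\in U^\dR$, choose $f\in F^0\fu^\dR$ and $x_0$ with $u-f-x_0\in Z^\dR$. Part (c) follows from
\[
u*(x+w)*(-f)=(x+x_0)+w+(u-f-x_0)+\tfrac12[u,x]-\tfrac12[u+x,f].
\]

For (b), put $\mathrm B_e=\mathrm B_{\mathrm{cris}}^{\varphi=1}$. We have $\mathrm B_\dR=\mathrm B_e+\mathrm B_\dR^+$ and $\mathrm B_e\cap\mathrm B_\dR^+=\bQ_p$ \cite{BK}. Choose a $\bQ_p$-linear map $\pi\colon\mathrm B_\dR\to\mathrm B_e$ such that $\pi'=1-\pi$ takes values in $\mathrm B_\dR^+$. Set $y=x+w-\frac12[\pi x,\pi'x]$, so that $x+w=(\pi y)*(\pi'y)$. By (i), the point $(x,w)$ is represented by the cocycle
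\[
\sigma\mapsto(-\pi y)*\sigma(\pi y)=(\sigma-1)\pi y-\tfrac12[\pi x,\sigma\pi x].
\]
This has the required form, with $\widetilde w(\sigma)=(\sigma-1)\pi w$.
\end{proof}

\begin{prop}[The Selmer image]\label{prop:image}
Suppose that $\Sel_\Sigma\neq\varnothing$. There are an affine space $\cA$ of dimension at most $d-\alpha_1$ and a finite-dimensional vector space $E$, both over $\bQ_p$, together with
\begin{itemize}
\item an affine-linear map $x\colon\cA\to\rH^1_f(G_p,H)$,
\item a polynomial map $\Theta\colon\cA\to E$ of degree at most $2$,
\item a linear map $\iota\colon\rH^1_f(G_p,Z)\to E$ of rank $k$,
\end{itemize}
such that, on $\Qbar_p$-points,
\[
\loc_p(\Sel_\Sigma)=\{(x(t),w):t\in\cA,\ \Theta(t)+\iota(w)=0\}.
\]
In particular, the closure of this set has codimension at least $\alpha_1+k$.
\end{prop}

\begin{proof}
Let $\cA$ consist of the tuples $t=(a,(y_\ell))$ in $\rH^1(G_T,H)\times\prod_{\ell\in T\setminus\{p\}}P_\ell$ such that $\loc_\ell(a)=[\bar c_\ell(y_\ell)]$ and $x(t)\coloneqq\loc_p(a)$ is crystalline. These conditions are affine-linear. For fixed $(y_\ell)$, two choices of $a$ differ by an element of $\rH^1_f(G_\bQ,H)$. So $\dim\cA\leq d-\alpha_1$ by \eqref{eq:depth1}.

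Write $c_v(t)$ for $c_\ell(y_\ell)$ or $c_p(x(t))$. Choose a cocycle $a(t)$ representing $a$, affine-linear in $t$. Since $H^{G_v}=0$, there is for each $v\in T$ a unique $m_v(t)\in H$ with coboundary $a(t)|_{G_v}-\bar c_v(t)$, and it is affine-linear in $t$. Lift $a(t)$ and $m_v(t)$ to $\fu$ by a fixed linear section, keeping the notation.

A Selmer class with parameters $t$ and localisation $(x(t),w)$ is represented by a cocycle $a(t)+z$ with $z\in C^1(G_T,Z)$. At each $v\in T$, this cocycle is conjugate to the prescribed local one by an element $m_v(t)+z_v$ with $z_v\in Z$. As $Z$ is central, these requirements say
\[
\partial z=\theta(t),\qquad z|_{G_\ell}-\partial z_\ell=\theta_\ell(t),\qquad z|_{G_p}-\partial z_p=\theta_p(t)+\widetilde w,
\]
where $\partial$ is the differential on continuous cochains and
\begin{align*}
\theta(t)(\sigma,\sigma')&=-\partial a(t)(\sigma,\sigma')-\tfrac12[a(t)(\sigma),\sigma a(t)(\sigma')],\\
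\theta_v(t)(\sigma)&=(-m_v(t))*c_v(t)(\sigma)*\sigma m_v(t)-a(t)(\sigma).
\end{align*}
These cochains take values in $Z$. They have degree at most $2$ in $t$, because brackets depend only on images in $H$. Conversely, any solution $(z,(z_v))$ gives such a Selmer class.

The left-hand sides define a linear map, independent of $t$,
\[
C^1(G_T,Z)\oplus\bigoplus_{v\in T}Z\longrightarrow C^2(G_T,Z)\oplus\bigoplus_{v\in T}C^1(G_v,Z).
\]
Let $\Theta(t)$ and $\iota(w)$ be the classes in its cokernel of $(\theta(t),(\theta_v(t)))$ and of $\widetilde w$, placed at $p$. They lie in a finite-dimensional subspace $E$. The system is soluble, over $\bQ_p$ or $\Qbar_p$, exactly when $\Theta(t)+\iota(w)=0$.

Finally, $\iota(w)=0$ if and only if $w$ is the localisation of a class in $\rH^1(G_T,Z)$ that is trivial on $T\setminus\{p\}$. Thus $\ker\iota=\loc_p\rH^1_f(G_\bQ,Z)$, and $\iota$ has rank $k$. The solutions $(t,w)$ therefore form a variety of dimension at most $d-\alpha_1+\dim\rH^1_f(G_p,Z)-k$.
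\end{proof}

\section{Weight-graded pieces of \texorpdfstring{$Z$}{Z}}\label{sec:weights}

For a subquotient $M$ of $Z$, put
\[
\varepsilon(M)=\dim\rH^1_f(G_p,M)-\dim\rH^1_f(G_\bQ,M).
\]
Since $M^{G_\bQ}=0$, Poitou--Tate duality in the form \cite[Fact~2.9]{BCL} gives
\begin{equation}\label{eq:PT}
\varepsilon(M)=\dim M^++\dim\rH^0(G_\bQ,M^\vee(1))-\dim\rH^1_f(G_\bQ,M^\vee(1)).
\end{equation}
If $M$ is a quotient of $Z$, then $\rH^1_f(G_p,Z)\to\rH^1_f(G_p,M)$ is surjective, so
\begin{equation}\label{eq:quot}
k\geq\varepsilon(M).
\end{equation}
We also need a consequence of the theorems of Garland and Tate on $K_2$ (see \cite{Tat,Sou}): for every number field $K$ and finite $T\ni p$,
\begin{equation}\label{eq:K2}
\rH^2(G_{K,T},\bQ_p(2))=0.
\end{equation}

\begin{lemma}\label{lem:pieces}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item We have $\varepsilon(\wsq V)=\gamma-\alpha_1$, and $\wsq V$ has a quotient with $\varepsilon=\rho_f$.
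\item We have $\varepsilon(V\otimes I)=g(n-1)-h'_\BK$.
\item For every quotient $I'$ of $I$, we have $\varepsilon(\wsq I')=\dim(\wsq I')^+$. In particular, $\varepsilon(\wsq I)=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemmas 5.1, 5.4 and 6.1]{LLM}. Part (b) follows from \eqref{eq:PT}, since $\dim V^\pm=g$ and $(V\otimes I)^\vee(1)$ has weight $1$.

For (c), choose a number field $K$ over which all cusps are rational. Over $K$, the representation $(\wsq I')^\vee(1)$ is a sum of copies of $\bQ_p(-1)$. All local groups $\rH^1_f(K_v,\bQ_p(-1))$ vanish. By Poitou--Tate duality, $\rH^1_f(K,\bQ_p(-1))$ is therefore dual to a subspace of $\rH^2(G_{K,T},\bQ_p(2))=0$. Restriction to $K$ is injective, so the last two terms of \eqref{eq:PT} vanish. The eigenspaces of $I$ have dimensions $n_2$ and $n_1+n_2-1$, which gives the value $\tau$.
\end{proof}

The piece $V\otimes I$ has dimension linear in $n$, so a crude descent suffices to control it.

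\begin{lemma}\label{lem:descent}
We have $\dim\rH^1_f(G_\bQ,V\otimes I)\leq C'(n+\log\Delta_D)$, where $C'$ depends only on $X$ and $p$.
\end{lemma}

\begin{proof}
Let $T_0$ consist of $p$ and the primes of bad reduction of $J$. Put $F=\bQ(J[p],\zeta_{2p})$ and $L_Q=FK_Q$. The representation $V\otimes I$ is a summand of $\bigoplus_Q\operatorname{Ind}_{K_Q}^{\bQ}V(1)$, and its Selmer classes are locally trivial away from $p$. By Shapiro's lemma and restriction, its Selmer group embeds in $\bigoplus_Q\rH^1(G_{L_Q,T_0},V(1))$.

Let $L=L_Q$, with class number $h_L$. Over $L$, the reduction modulo $p$ of $T_pJ(1)$ is a sum of $2g$ copies of the group of $p$-th roots of unity. Kummer theory gives
\[
\dim\rH^1(G_{L,T_0},V(1))\leq2g\bigl((1+\#T_0)[L:\bQ]+\log_2h_L\bigr).
\]
Each ideal class contains an ideal of norm at most $|\operatorname{disc}L|^{1/2}$. Hence
\[
h_L\leq\zeta_L(2)\,|\operatorname{disc}L|\leq2^{[L:\bQ]}\,|\operatorname{disc}K_Q|^{[F:\bQ]}\,|\operatorname{disc}F|^{[K_Q:\bQ]}.
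\]
Now sum over $Q$, using $\sum_Q[K_Q:\bQ]=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion follows from Proposition~\ref{prop:image}.

For (1), let $I'=\Hom(\cO(Y_{\Qbar})^\times/\Qbar^\times,\bQ_p(1))$. Kummer theory gives an equivariant map $H\to I'$. Its restriction to $I$ is dual to the divisor map, so it is surjective. For any quotient $M$ of $\wsq V$, we obtain a map $Z\to M\oplus\wsq I'$. It is surjective, because both components are and their weights differ. By \eqref{eq:quot} and Lemma~\ref{lem:pieces},
\[
\alpha_1+k\geq\max(\alpha_2,\gamma)+\binom{u_+}2+\binom{u_-}2.
\]

For (2) and (3), apply \eqref{eq:quot} to $Z$ itself. With \eqref{eq:additive} and Lemma~\ref{lem:pieces}, this gives
\[
\alpha_1+k\geq\gamma+\varepsilon(V\otimes I)+\tau.
\]
Lemma~\ref{lem:pieces}(b) yields (2). Lemma~\ref{lem:descent} yields (3), since $\gamma\geq-s-r_p-h_\BK$ and $\tau\geq\frac14(n^2+n_1^2)-\frac32n$, while $r_p$ and $h_\BK$ depend only on $X$ and $p$.
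\end{proof}

\section{Auxiliary primes in genus zero}

In this section we assume the hypotheses of Theorem~\ref{B}, so $H=I$. Let $K$ be the splitting field of $D$. For $i\in D(K)$, let $I_i\cong\bQ_p(1)$ be the corresponding line in $H$. Over $K$, the representation $Z$ is a sum of copies of $\bQ_p(2)$. By \eqref{eq:K2} and local duality,
\begin{equation}\label{eq:g0}
\rH^2(G_T,Z)=0,\qquad \rH^1(G_\ell,Z)=0\quad(\ell\neq p),\qquad \rH^1(G_p,Z)=\rH^1_f(G_p,Z).
\end{equation}

An \emph{auxiliary prime} is a good prime $\ell\neq p$ that splits completely in $K$, together with a prime $\fL\mid\ell$ of $K$ and a cusp $i\in D(K)$. View $i$ as an embedding $K_Q\to K$. Let $a_\ell\in\rH^1(G_\bQ,H)$ be the Kummer class of an element of $K_Q^\times$ that generates a positive power of $i^{-1}(\fL)$.

Let $S$ be a finite set of auxiliary primes with distinct $\ell$. Let $\Sigma$ be the reduction type given by the cusp $i\in D(K_\fL)=D(\bQ_\ell)$ at $\ell\in S$, and by the reduction of $y_0$ elsewhere. For $\ell\notin S\cup\{p\}$, the set $\fS_\ell$ is the trivial class. For $\ell\in S$, it maps onto the line $\rH^1(K_\fL,I_i)$, as one sees from the valuations of units of $Y$ near the cusp. So the depth~1 Selmer space is
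\[
\cL(S,H)=\rH^1_f(G_\bQ,H)\oplus\bigoplus_{\ell\in S}\bQ_pa_\ell.
\]
By \eqref{eq:g0}, every local condition on a class in $\rH^1(G_T,U)$ can be tested on its image in $\rH^1(G_T,H)$. Also, $\rH^1(G_T,U)\to\rH^1(G_T,H)$ is a torsor under $\rH^1(G_T,Z)$ \cite[\S1]{Kim05}. Hence $\Sel_\Sigma$, with its reduced structure, is the preimage of $\cL(S,H)$. It is smooth and irreducible.

For a cocycle $c$ representing a $\bQ_p$-point of $\Sel_\Sigma$, let $\fu_c$ be $\fu$ with its Galois action twisted by $\operatorname{Ad}c$. For $M=H$ or $M=\fu_c$, let
\[
\cL(S,M)\subseteq\rH^1(G_T,M),\qquad \cL_p(M)\subseteq\rH^1(G_p,M)
\]
be the preimages of $\cL(S,H)$ and $\rH^1_f(G_p,H)$. The differential of $\loc_p$ at $c$ is the restriction map $\cL(S,\fu_c)\to\cL_p(\fu_c)$. When we enlarge $S$ and $T$, the class of $c$ remains a Selmer class.

Let $M_i\subseteq M$ be the Lie ideal generated by inertia at $i$. It is $G_K$-stable, and there is an exact sequence
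\[
0\to\bQ_p(2)^m\to M_i\to I_i\to0.
\]
Here $m=0$ if $M=H$. If $M=\fu_c$, the kernel is $H\wedge I_i$ and $m=n-2$. We call $M$ \emph{nondegenerate} if, for every $i$, the $m$ components of the extension class are linearly independent in $\rH^1(G_K,\bQ_p(1))$. This is automatic for $M=H$.

\begin{lemma}[Enlarging the image]\label{lem:grow}
Suppose that $M$ is nondegenerate and that $\cL(S,M)\to\cL_p(M)$ is not surjective. Then adding a suitable auxiliary prime to $S$ enlarges its image.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$ be a functional on $\cL_p(M)$ that vanishes on the image. Regard $\cL_p(M)$ as a subspace of $\bigoplus_{v\in T}\rH^1(G_v,M)$. Then $\lambda$ vanishes on its intersection with the image of $\rH^1(G_T,M)$. By Poitou--Tate duality, $\lambda$ is the local pairing at $p$ with a class $\eta\in\rH^1(G_T,M^\vee(1))$.

For an auxiliary prime $\ell\notin T$, use \eqref{eq:g0} to lift $a_\ell$ to $\widetilde a_\ell\in\cL(S\cup\{\ell\},M)$. This class is locally trivial away from $\ell$ and $p$, so reciprocity gives
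\[
\lambda(\loc_p\widetilde a_\ell)=-\langle\widetilde a_\ell,\eta\rangle_\ell.
\]
Suppose that this vanishes for every auxiliary prime outside $T$. We will show that $\eta=0$, a contradiction.

Let $\eta_i$ be the image of $\eta$ in $\rH^1(G_{K,T},M_i^\vee(1))$. The space $\rH^1(K_\fL,M_i)\cong\rH^1(K_\fL,I_i)$ is a line, and $\loc_\ell\widetilde a_\ell$ is the image of a generator. By local duality, $\eta_i$ is trivial at every prime of $K$ above a completely split $\ell\notin T$. These primes have density one.

Let $\chi$ be the cyclotomic character. Write $M_i^\vee(1)=\bQ_p\oplus\bQ_p^m$, with action
\[
\sigma(a,v)=\bigl(a+\chi(\sigma)^{-1}\kappa(\sigma)\cdot v,\ \chi(\sigma)^{-1}v\bigr).
\]
Here $\kappa$ is a cocycle with values in $\bQ_p(1)^m$ whose components have independent classes. Represent $\eta_i$ by a cocycle $(\psi,\xi)$. If its value at $\sigma$ lies in the image of $\sigma-1$, then
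\begin{equation}\label{eq:frob}
(1-\chi(\sigma))\,\psi(\sigma)=\kappa(\sigma)\cdot\xi(\sigma).
\end{equation}
By Chebotarev's theorem and continuity, \eqref{eq:frob} holds for all $\sigma\in G_{K,T}$.

On $\ker\chi$, the pair $(\kappa,\xi)$ is a conjugation-equivariant homomorphism to $\bQ_p(1)^m\oplus\bQ_p(-1)^m$. The span of its image is a subrepresentation, so it is the direct sum of its two projections. Restriction to $\ker\chi$ is injective on $\rH^1(G_{K,T},\bQ_p(\pm1))$, so the first projection is all of $\bQ_p(1)^m$. By \eqref{eq:frob}, the quadratic form $\kappa\cdot\xi$ vanishes on the image. As the image is a group, the form vanishes on its span. Hence the second projection is zero, and $\xi$ is a coboundary. Choose the representative so that $\xi=0$. Then \eqref{eq:frob} gives $\psi=0$ on the dense set where $\chi\neq1$. Thus $\eta_i=0$.

Finally, the direct sum of any $n-1$ of the $M_i$ surjects onto $M$, and the kernel is a sum of copies of $\bQ_p(2)$. So $M^\vee(1)\to\bigoplus M_i^\vee(1)$ is injective and its cokernel has no $G_K$-invariants. It is therefore injective on $\rH^1$, and $\eta=0$.
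\end{proof}

\begin{lemma}\label{lem:generic}
If $\cL(S,H)\to\rH^1_f(G_p,H)$ is surjective, then $\fu_c$ is nondegenerate for some $c\in\Sel_\Sigma(\bQ_p)$.
\end{lemma}

\begin{proof}
A class $a\in\cL(S,H)$ is given by elements $a^{(Q)}\in K_Q^\times\otimes\bQ_p$, each a combination of units and of the generators chosen above. Let $a^{(i)}\in K^\times\otimes\bQ_p$, for $i\in D(K)$, be their conjugates. The localisation of $a$ at $p$ is
\[
(\log a^{(Q)})_Q\in\Bigl(\bigoplus_QK_Q\otimes\bQ_p\Bigr)\Big/\bQ_p.
\]
Call $Q$ \emph{used} if it underlies the cusp of some $\ell\in S$. If $Q$ is unused, then $\log a^{(Q)}$ has trace zero. By surjectivity, at most one $Q$ is unused.

We claim that for generic $a$ there is no nontrivial relation $\sum_i\phi_ia^{(i)}=0$, written additively, with $\phi_i\in\bQ_p$ and $\sum\phi_i=0$. If every $a_\ell$ occurs in $a$ with nonzero coefficient, the valuations at the primes of $K$ above $S$ force $\phi_i=0$ for all $i$ above a used cusp. Suppose that $Q$ is unused. By the normal basis theorem, $K_Q$ contains an element whose $[K_Q:\bQ]$ conjugates are linearly independent over $\bQ$. By surjectivity, $\log a^{(Q)}$ can be made equal to it modulo $\bQ_p$. So the absence of relations supported above $Q$ is a nonempty Zariski open condition on $a$. This proves the claim.

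The claim says that the $n-1$ components of $a$ in $\rH^1(G_K,H)\cong\rH^1(G_K,\bQ_p(1))^{n-1}$ are independent. For $t\in\bQ_p$, lift $ta$ to a Selmer class $c$. Twisting by $c$ adds the image of $ta$ to the extension class of $M_i$, viewed in $\rH^1(G_K,H/I_i)$. A suitable maximal minor of its components is then a polynomial in $t$ with nonzero leading coefficient. So $\fu_c$ is nondegenerate for all but finitely many $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The lower bound follows from Theorem~\ref{A}, since $\alpha_1=b-s$.

For the upper bound, start with $S=\varnothing$. The kernel of $\loc_p$ on $\rH^1_f(G_\bQ,H)=\bigoplus_Q\cO_{K_Q}^\times\otimes\bQ_p$ has dimension $\delta_{\mathrm L}$. By \eqref{eq:depth1}, the cokernel has dimension $b+\delta_{\mathrm L}$. Lemma~\ref{lem:grow} for $M=H$ makes $\cL(S,H)\to\rH^1_f(G_p,H)$ surjective after at most $b+\delta_{\mathrm L}$ steps.

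Now choose $c$ as in Lemma~\ref{lem:generic}. The image of $\cL(S,\fu_c)$ in $\cL_p(\fu_c)$ surjects onto $\rH^1_f(G_p,H)$ and contains $\loc_p\rH^1_f(G_\bQ,Z)$. Its codimension is therefore at most $k$. By Lemma~\ref{lem:grow}, at most $k$ further primes make the differential of $\loc_p$ at $c$ surjective. Since $\Sel_\Sigma$ is smooth, $\loc_p$ is then dominant, and $\cY(\bZ_p)_{S,2}=\cY(\bZ_p)$ is infinite.

If all cusps are real, then $\tau\leq k\leq\dim Z=\binom{n-1}2=\tau$. If they are rational, then also $b=n-1$ and $\delta_{\mathrm L}=0$, so $s_0=\binom n2$.
\end{proof}

\section{Zeros of Coleman functions}

We first count zeros on a single disc. The estimate \eqref{eq:DR} below is a weak form of the one in \cite{DR}, and we include its short proof.

\begin{lemma}\label{lem:disc}
Let $f_1,\dots,f_N$ be linearly independent analytic functions on the open unit disc over $\mathbb C_p$, whose Wronskian $\Wr$ has $\omega<\infty$ zeros there, counted with multiplicity. Then a nonzero linear combination $f$ of the $f_i$ has at most $\mu_p(N-1+\omega)$ zeros in $p\bZ_p$.
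\end{lemma}

\begin{proof}
Let $q$ be the coordinate and $\partial=d/dq$. For $0<R<1$, the Gauss norm $|\cdot|_R$ on meromorphic functions satisfies $|\partial h|_R\leq R^{-1}|h|_R$. Say that an operator $\sum h_j\partial^j$ has \emph{size at most $m$} if $|h_j|_R\leq R^{j-m}$ for all $j$ and $R$. Such bounds add under composition.

Put $L_0=1$ and $L_i=(\partial-g_i'/g_i)L_{i-1}$, where $g_i=L_{i-1}f_i\neq0$. Then $L_N$ is monic of order $N$, has size at most $N$, and kills every $f_i$. Let $P_m=\sum_{j<N}h_{m,j}\partial^j$ be the remainder of $\partial^m$ modulo left multiples of $L_N$. We have $P_0=1$ and $P_{m+1}=\partial P_m-h_{m,N-1}L_N$. By induction,
\begin{equation}\label{eq:DR}
|h_{m,j}|_R\leq R^{j-m}.
\end{equation}
Since $\partial^mf_i=P_mf_i$ for all $i$, Cramer's rule shows that $\Wr\cdot h_{m,j}$ is analytic. For $R<R'<1$, it follows that
\[
|h_{m,j}|_R\leq|h_{m,j}|_{R'}\,\frac{|\Wr|_{R'}}{|\Wr|_R}\leq R'^{\,j-m}(R'/R)^\omega.
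\]
Letting $R'\to1$ gives $|h_{m,j}|_R\leq R^{-\omega}$.

Let $m$ be the number of zeros of $f=\sum a_iq^i$ in $|q|\leq R$, so that $|f|_R=|a_m|R^m$. Then
\[
|m!|\,R^{-m}|f|_R\leq|\partial^mf|_R=|P_mf|_R\leq R^{-\omega-(N-1)}|f|_R.
\]
Recall that $v_p(m!)\leq m/(p-1)$. For odd $p$, taking $R=1/p$ gives the result. For $p=2$, taking $R=1/4$ gives $m\leq2(N-1+\omega)$, and we apply this with centres $0$ and $2$.
\end{proof}

\begin{prop}\label{prop:zeros}
Let $\cF\subset\cO(U^\dR/F^0)$ be a subspace of dimension $N$, stable under left translation. Suppose that every element of $W_{-2}\fu^\dR$ acts on $\cF$ with rank at most $a$. For $0\neq\phi\in\cF$, the number of zeros of $\phi\circ j_p$ on $\cY(\bZ_p)$ is at most
\[
\mu_p\,(N-1)\bigl(\#\cY(\bF_p)+N(g-1)+n\min(a,N/2)\bigr).
\]
\end{prop}

\begin{proof}
Let $\cE$ be the vector bundle with logarithmic connection on $X_{\bQ_p}$ associated with $\cP$ and the representation $\cF$. Since $U^\dR$ is unipotent, $\det\cE$ is the trivial bundle with the trivial connection. For local sections $\gamma$ of $\cP$ and $\gamma_F$ of $F^0\cP$, the formula $(\gamma,\phi)\mapsto\phi(\gamma^{-1}\gamma_F)$ defines an algebraic map $\mathrm{ev}\colon\cE\to\cO_X$. On each residue disc, it sends the horizontal section $(\gamma_\varphi,\phi)$ to $\phi\circ j_p$.

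Regard $\mathrm{ev}$ as a section of $\cE^\vee$. For a local coordinate $q$, the expression
\[
\Wr=\bigl(\mathrm{ev}\wedge\nabla_{d/dq}\mathrm{ev}\wedge\dots\wedge\nabla_{d/dq}^{N-1}\mathrm{ev}\bigr)\,(dq)^{\binom N2}
\]
does not depend on $q$. It is thus a rational section of $\Omega_X^{\otimes\binom N2}$, regular on $Y$. On a residue disc, it is the Wronskian of the functions $\phi_i\circ j_p$, for a basis $(\phi_i)$ of $\cF$. These functions are linearly independent by (iii), so $\Wr\neq0$.

At a cusp with parameter $q$, the residue of the connection is nilpotent of rank at most $a$. So there is a formal horizontal basis with coordinates in $\Qbar_p[\![q]\!][\log q]$, in which all but at most $a$ vectors are free of $\log q$. Expanding the determinant, we see that $\Wr$ has a pole of order at most $\min\bigl(a(N-1),\binom N2\bigr)$. Hence $\Wr$ has at most
\[
\binom N2(2g-2)+n(N-1)\min(a,N/2)
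\]
zeros on $Y_{\mathbb C_p}$. Now sum Lemma~\ref{lem:disc} over the residue discs.
\end{proof}

In the remaining proofs, we fix a reduction type with $\Sel_\Sigma\neq\varnothing$ and bound $\#\cY(\bZ_p)_{S,2,\Sigma}$. Summing over the types gives the factor $\nu$.

Suppose first that a nonzero affine-linear function $\phi(x)$ vanishes on $\loc_p(\Sel_\Sigma)$. Then Proposition~\ref{prop:zeros} with $\cF=\langle1,\phi\rangle$ gives the bound $\mu_p(\#\cY(\bF_p)+2g-2+n)$, which is at most each of those claimed. So we may assume that there is no such function. The map $x$ of Proposition~\ref{prop:image} is then surjective, and we can take coordinates $t=(x,t')$ on $\cA$, with $t'\in\bA^{e'}$ and $e'\leq e$. The Selmer image is the projection to $(x,w)$-space of the zero set of the polynomials
\[
q_\lambda=\lambda\bigl(\Theta(x,t')+\iota(w)\bigr),\qquad\lambda\in E^\vee,
\]
which have degree at most $2$.

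\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Omega$ be an algebraic closure of $\bQ_p(x,w)$. Since the locus is finite, the projection is not dense. So the $q_\lambda$ have no common zero $t'\in\Omega^{e'}$. For any irreducible subvariety of $\bA^{e'}_\Omega$, the $\lambda$ for which $q_\lambda$ vanishes on it form a proper $\bQ_p$-subspace of $E^\vee$. Lowering the dimension one step at a time, we find $\lambda_0,\dots,\lambda_{e'}$ such that the $q_{\lambda_i}$ already have no common zero in $\Omega^{e'}$.

These polynomials involve $w$ only through a tuple $w'$ of at most $e+1$ independent linear forms. Their zero set in $(x,w',t')$-space has non-dense projection to $(x,w')$-space. Define the degree of a closed set as the sum of the degrees of its components. By B\'ezout's inequality, the zero set has degree at most $2^{e+1}$. Linear projection does not increase the degree, and a proper closed subset of degree $m$ lies on a hypersurface of degree at most $m$; see \cite[\S2]{Hei} for these three facts. Hence a nonzero polynomial $\phi(x,w')$ of degree at most $2^{e+1}$ vanishes on $\loc_p(\Sel_\Sigma)$. As the projection is defined over $\bQ_p$, we may take $\phi$ over $\bQ_p$.

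Let $\cF$ be the space of all polynomials of degree at most $2^{e+1}$ in $(x,w')$. It is stable under translation by Lemma~\ref{lem:local}(c). There are at most $d+e+1=g+n+e$ variables, so $\dim\cF\leq N$. Proposition~\ref{prop:zeros} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
For (1), the proofs of \cite[Lemma~3.4, Theorems B and D]{LLM} produce a nonzero function of weight at most $2$ on the local Selmer scheme of a quotient of $U$, vanishing on the global image. Let $\phi\in W_2\cO(U^\dR/F^0)$ be its pullback. The space $W_1\cO(U^\dR/F^0)$ has dimension $g+1$ and consists of affine-linear functions of $x$, so it does not contain $\phi$. Elements of $W_{-i}\fu^\dR$ lower the weight of a function by at least $i$. Hence
\[
\cF=\bQ_p\phi\oplus W_1\cO(U^\dR/F^0)
\]
is stable under translation, and $W_{-2}\fu^\dR$ maps it to the constants. Apply Proposition~\ref{prop:zeros} with $N=g+2$ and $a=1$.

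For (2), at most $e(g+n)+\binom{e+1}2$ monomials of $\Theta$ involve $t'$. Their coefficients span a subspace of $E$ of dimension less than $k=\rk\iota$. Choose $\lambda\in E^\vee$ vanishing on this subspace with $\lambda\circ\iota\neq0$. Then $\phi=q_\lambda$ is the sum of a nonzero linear form in $w$ and a polynomial of degree at most $2$ in $x$, and it vanishes on $\loc_p(\Sel_\Sigma)$. By Lemma~\ref{lem:local}(c), the space $\cF=\langle\phi,1,x_1,\dots,x_d\rangle$ is stable under translation. Every element of $\fu^\dR$ sends the $x_i$ to constants, so it acts with rank at most $2$. Apply Proposition~\ref{prop:zeros} with $N=g+n+1$ and $a=2$, noting that
\[
(g+n+1)(g-1)+2n=(g+1)(g+n-1).\qedhere
\]
\end{proof}

\end{document}
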